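\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Wills's Sausage Conjecture for Coverings by Many Balls}
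\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wills conjectured that, for $d\ge5$, the largest convex body in $\R^d$ which $n$ unit balls can cover is obtained by spacing the centers equally along a line. We prove this, with uniqueness, for every $d\ge5$ and all $n\ge n_0(d)$. For arbitrary $n$ we show that a convex body $K$ covered by $n$ unit balls satisfies
$$
\vol(K)\le\kappa_d+(n-1)\,\frac{2\kappa_{d-1}}{\sqrt d}\Bigl(1-\frac1d\Bigr)^{(d-1)/2},
$$
where $\kappa_j$ is the volume of the $j$-dimensional unit ball. The coefficient of $n$ is optimal, and the bound is smaller than the volume of the best sausage of $n+1$ balls. The proof tiles space by sums of Delaunay simplices and normal cones, and compares the volume in each tile with its Gaussian solid angles. The exact statement for $n<n_0(d)$ is left open.
\end{abstract}

\maketitle

\tableofcontents

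\section{Introduction}

\noindent Let $\B^d$ be the closed unit ball of $\R^d$, let $\kappa_d$ be its volume, and let $M_d(n)$ be the largest volume of a convex body that can be covered by $n$ translates of $\B^d$. The maximum exists by Blaschke's selection theorem. Place $n$ centers on a line at consecutive distances $2\sqrt{1-r^2}$, and intersect the union of the balls with the coaxial cylinder of radius $r$. The result is a convex body, a cylinder with two spherical caps, called a \emph{sausage}. Writing $k=d-1$, its volume is
\begin{equation}\label{eq:sausage}
\kappa_k\bigl((n-1)\phi(r)+2\beta(r)\bigr),\qquad
\phi(r)=2r^k\sqrt{1-r^2},\quad \beta(r)=\int_0^r\!\sqrt{1-s^2}\dd(s^k).
\end{equation}
This is largest at the radius $\bar\rho$ given by $1-\bar\rho^2=(n-1)/(nd-1)$. We denote the corresponding sausage by $S_n$. Wills's \emph{sausage conjecture for coverings} states that $M_d(n)=\vol(S_n)$ for $d\ge5$ (see \cite{FGW,GW} and \cite{Handbook}).

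The conjecture is the covering counterpart of L.~Fejes T\'oth's sausage conjecture for packings. The latter was proved in high dimensions by Betke, Henk and Wills \cite{BHW94} and for $d\ge42$ by Betke and Henk \cite{BH}; a proof for all $d\ge5$ appears in the recent preprint \cite{Packing}. Much less is known for coverings. G.~Fejes T\'oth, Gritzmann and Wills \cite{FGW} obtained partial results supporting the conjecture, and Betke, Henk and Wills \cite{BHW95} developed a parametric theory of finite coverings; see \cite{Boroczky} for a survey. As far as we know, even the leading term of $M_d(n)$ as $n\to\infty$ had not been determined for any $d\ge5$.

We confirm the conjecture, in each dimension for which it was made, for all but finitely many $n$.

\begin{theorem}\label{thm:main}
For every $d\ge5$ there is $n_0(d)$ such that $M_d(n)=\vol(S_n)$ for all $n\ge n_0(d)$. For these $n$, the optimal body and its covering are unique up to isometry.
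\end{theorem}

The proof rests on an inequality which holds for all $n$. Throughout we put
$$
h=\frac1{\sqrt d},\qquad \rho=\sqrt{1-h^2},\qquad \omega=2h\kappa_k\rho^k,\qquad c=\kappa_k\int_h^1(1-s^2)^{k/2}\dd s .
$$
Thus $\omega=\kappa_k\max\phi$ is the volume of the largest round cylinder inscribed in $\B^d$, and $c$ is the volume of the cap over one of its bases. Taking $r=\rho$ in \eqref{eq:sausage} gives
\begin{equation}\label{eq:lower}
M_d(n)\ge\vol(S_n)\ge n\omega+2c .
\end{equation}

\begin{theorem}\label{thm:linear}
For all $d\ge5$ and $n\ge1$ one has $M_d(n)\le\kappa_d+(n-1)\omega$.
\end{theorem}

We do not prove the exact conjecture for $n<n_0(d)$, and our argument gives no explicit value of $n_0(d)$. In that range, however, no arrangement can save even one ball.

\begin{corollary}\label{cor:oneball}
For all $d\ge5$ and $n\ge1$ one has $\vol(S_n)\le M_d(n)<\vol(S_{n+1})$.
\end{corollary}

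The method comes from Zwierzy\'nski's surface-area extension of Vaaler's theorem \cite{Zw}. There a polytope is cut into pieces whose solid angles have a known sum, and each angle is written as a Gaussian integral. The Jacobian of a piece then cancels from the quotient of its measure by its angle, and one integral inequality handles all dimensions. This device goes back to Rogers \cite{Rogers} and to Coxeter, Few and Rogers \cite{CFR}; for related recent arguments see Karasev \cite{Karasev} and Ivanov \cite{Ivanov}. We use it as follows.

\begin{enumerate}[(i)]
\item A polytope covered by $n$ balls determines a tiling of $\R^d$ by sums of a $j$-dimensional Delaunay simplex and a $(d-j)$-dimensional normal cone. The solid angles at all vertices of all tiles add up to at most $n$. The tiles with $j=0$ account for exactly $1$.
\item For $j\ge1$, the volume of the polytope inside a tile is at most $\omega$ times the angle sum of the tile. For $j=d$ this is the estimate of \cite{CFR}. For $1<j<d$ the cone may be strongly inclined to the simplex, and we replace the symmetric averaging of \cite{CFR} by an averaging with weights adapted to the inclination. Summation gives Theorem~\ref{thm:linear}.
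\item Near-equality in (ii) forces an optimal body to be close to a long cylinder. Measures carried by curves in the body then show that every center, including those at the ends, is close to its position in a sausage.
\item A perturbation argument, uniform in $n$, gives Theorem~\ref{thm:main}.
\end{enumerate}

Standard facts about convex bodies, such as Steiner's formula and the inequalities of Urysohn and Brunn--Minkowski, can be found in \cite{Schneider}. We write $x_+=\max\{x,0\}$.

\section{From coverings to dual cells}

\noindent A $d$-polytope $P$ and a set $X$ of $n$ points form a \emph{generic covering} if $P\subset X+\B^d$ and, for each $j$-dimensional face of $P$, $0\le j\le d$, no point of its affine hull is equidistant from $j+2$ points of $X$.

\begin{lemma}[Generic coverings]\label{lem:generic}
If a convex body $K$ is covered by $n$ unit balls, then there are polytopes $P\subset K$, arbitrarily close to $K$, which have generic coverings with $n$ centers.
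\end{lemma}

\begin{proof}
Shrink $K$ and the balls by a factor $\theta<1$ about an interior point of $K$, and approximate the shrunken body from inside by a polytope $P$. Unit balls still cover $P$ after each center is moved by less than $1-\theta$. Almost every such perturbation is generic: the affine hull of a $j$-face then contains exactly one point equidistant from $j+1$ given centers, and no other center is at the same distance from that point.
\end{proof}

Fix a generic covering. For $p\in P$, let $X_p$ be the set of centers nearest to $p$, let $N_p$ be the outer normal cone of $P$ at $p$, and put
$$
D_p=\conv X_p+N_p .
$$
We call $D_p$ a \emph{cell} if it has interior points. Its \emph{type} is the dimension $j$ of the face having $p$ in its relative interior. Since $\dim N_p=d-j$ and $|X_p|\le j+1$, a cell of type $j$ is the direct sum of a $j$-simplex and $N_p$. With $\gamma$ denoting the standard Gaussian measure, its angle sum is
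$$
\Gamma_p=\sum_{x\in X_p}\gamma\bigl(\pos(X_p-x)+N_p\bigr).
$$

\begin{lemma}[Counting by angles]\label{lem:count}
The cells tile $\R^d$ up to a null set. The sum of $\Gamma_p$ over the cells of type $0$ is $1$, and the sum over the other cells is at most $n-1$.
\end{lemma}

\begin{proof}
Let $\Psi(p)=\max_{x\in X}(\langle p,x\rangle-|x|^2/2)$ on $P$, and let $\Psi=+\infty$ outside $P$. Then $D_p$ is the subdifferential of $\Psi$ at $p$ \cite[Section~23]{Rockafellar}. Thus $z\in D_p$ exactly when $p$ maximizes $\langle z,\cdot\rangle-\Psi$. A maximizer exists for every $z$. It is unique for almost every $z$, because the Legendre transform of $\Psi$ is differentiable almost everywhere. There are only finitely many different sets $D_p$, so the first assertion follows.

The cells of type $0$ are translates of the normal cones at the vertices of $P$, one for each vertex, so their angles add up to $1$. Finally, fix $x\in X$ and let $P_x$ be the intersection of $P$ with the Voronoi cell of $x$. If $x\in X_p$, then $\pos(X_p-x)+N_p$ lies in the normal cone of $P_x$ at $p$. For different $p$ these normal cones overlap in null sets. Hence each center contributes at most $1$ to $\sum_p\Gamma_p$.
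\end{proof}

A point of a cell of type $j<d$ has the form $y+tu$, with $y\in\conv X_p$, $t\ge0$, and a unit vector $u\in N_p$. If it lies in $P$, then
\begin{equation}\label{eq:tangent}
t\le\langle p-y,u\rangle .
\end{equation}
Let $\widehat D_p$ be the part of $D_p$ defined by \eqref{eq:tangent}, and let $\widehat D_p=D_p$ for type $d$. These sets cover $P$ up to a null set. For type $0$, \eqref{eq:tangent} gives $t\le1$, and so
\begin{equation}\label{eq:type0}
\vol(\widehat D_p)\le\kappa_d\Gamma_p .
\end{equation}

Now let $1\le j\le d-1$, $m=d-j$, and $X_p=\{x_0,\dots,x_j\}$. For a unit vector $u\in N_p$ put $a_l=\langle p-x_l,u\rangle\in[-1,1]$. Let $\lambda$ be uniformly distributed on the simplex $\Delta$ of probability vectors in $\R^{j+1}$, and define
\begin{align*}
\cM&=\E\Bigl(\sum_l\lambda_la_l\Bigr)_+^m,\\
\cA&=\frac{j!\,m\,\kappa_j\kappa_m}{(2\pi)^{d/2}}\sum_{i=0}^j\int_{\R_+^j}\int_0^\infty
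t^{m-1}\exp\Bigl(-\frac12\Bigl|\sum_{l\ne i}s_l(x_l-x_i)+tu\Bigr|^2\Bigr)\dd t\dd s .
\end{align*}
The Jacobian $J$ of the map $(s,w)\mapsto\sum_{l\ne i}s_l(x_l-x_i)+w$, where $w$ ranges over the span of $N_p$, does not depend on $i$. Polar coordinates in $N_p$ give
\begin{equation}\label{eq:jacobian}
\vol(\widehat D_p)=\frac{J}{j!\,m}\int\cM\dd u,\qquad
\Gamma_p=\frac{J}{j!\,m}\int\frac{\cA}{\kappa_j\kappa_m}\dd u .
\end{equation}
It remains to bound $\kappa_j\kappa_m\cM/\cA$, a quantity in which $J$ does not appear.

\section{A Gaussian comparison for dual cells}

\noindent We keep this notation. For $q$ in the relative interior of $\Delta$ put
$$
x_q=\sum_lq_lx_l,\qquad a_q=\sum_lq_la_l,\qquad V_q=\sum_lq_l|x_l-x_q|^2,\qquad w_i=\frac1{(j+1)q_i}.
$$
Since all $x_l$ are within distance $1$ of $p$,
\begin{equation}\label{eq:variance}
V_q\le1-|p-x_q|^2\le1-a_q^2 .
\end{equation}
We write $\avg$ for the arithmetic mean over $i=0,\dots,j$, and $\chi_j$ for the length of a standard Gaussian vector in $\R^j$.

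\begin{lemma}[Weighted angle estimate]\label{lem:angle}
For every such $q$ and every $\theta>0$,
\begin{align*}
\log\cA\ge{}&\log\Bigl((j+1)^2\theta^j\prod_lq_l\Bigr)
+\frac j2\Bigl(1-\frac{\theta^2(1+2\max_l q_l)}{j(j+1)}V_q\Bigr)\\
&-\Bigl(\frac j2-1\Bigr)\avg\log w_i
+\frac{\theta\,\E\chi_j\,\E\chi_m}{j}\,\avg\frac{a_q-a_i}{\sqrt{w_i}} .
\end{align*}
\end{lemma}

\begin{proof}
In the $i$th integral substitute $s_l=\theta w_i^{-1/2}r\,q_l\zeta_l$, where $r>0$ and $(\zeta_l)_{l\ne i}$ is a probability vector. Recall that $\int_0^\infty r^{j-1}e^{-r^2/2}\dd r=(2\pi)^{j/2}/(j\kappa_j)$. The $i$th term of $\cA$ becomes
$$
(j+1)\theta^jw_i^{1-j/2}\prod_lq_l\cdot
\E\exp\Bigl(\frac{\chi_j^2}2\Bigl(1-\frac{\theta^2|Z_i|^2}{w_i}\Bigr)-\frac{\theta\chi_j\chi_m}{\sqrt{w_i}}\langle Z_i,u\rangle\Bigr).
$$
Here $Z_i=\sum_{l\ne i}q_l\zeta_l(x_l-x_i)$, the vector $\zeta$ is uniformly distributed, and $\zeta,\chi_j,\chi_m$ are independent. We have $\E\zeta_l=1/j$ and $\E\zeta_l\zeta_{l'}=(1+\delta_{ll'})/(j(j+1))$. Therefore $\E\langle Z_i,u\rangle=(a_i-a_q)/j$ and
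$$
j(j+1)\avg\frac{\E|Z_i|^2}{w_i}=\sum_iq_i|x_q-x_i|^2+\sum_{i,l}q_iq_l^2|x_l-x_i|^2\le(1+2\max_lq_l)V_q .
$$
Apply Jensen's inequality to each expectation, and then the inequality of arithmetic and geometric means to the $j+1$ terms.
\end{proof}

For the uniform vector $q$ the last two terms in Lemma~\ref{lem:angle} vanish, and optimizing $\theta$ gives
\begin{equation}\label{eq:uniform}
\cA\ge(j+1)\Bigl(\frac{j}{(j+3)V_q}\Bigr)^{j/2}.
\end{equation}
This is too weak when the heights $a_l$ are very unequal. The next lemma shows that $\cM$ has an upper bound containing the same product $\prod q_l$.

\begin{lemma}[Weighted volume estimate]\label{lem:mass}
There is $q\in\Delta$ with $\cM\le(j+1)^{j+1}(a_q)_+^m\prod_lq_l$.
\end{lemma}

\begin{proof}
Assume that $\cM>0$. Let $\E'$ be the expectation with density $(a_\lambda)_+^m/\cM$ relative to $\E$, and let $q=\E'\lambda$. The function $f(\lambda)=(\prod q_l)^{-1}(\sum\lambda_l/q_l)^{-j-1}$ is the Jacobian of a projective self-map of $\Delta$, so $\E f=1$. By Jensen's inequality,
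$$
0\ge\log\E'\frac{\cM f}{a_\lambda^m}\ge\log\cM+\E'\log f-m\,\E'\log a_\lambda
\ge\log\cM-\log\Bigl((j+1)^{j+1}\prod_lq_l\Bigr)-m\log a_q .\qedhere
$$
\end{proof}

The standard estimate $\kappa_d/\kappa_k<\sqrt{2\pi/d}$ and the inequality $\rho^k>e^{-1/2}$ give
\begin{equation}\label{eq:omega}
2h\kappa_k<\sqrt e\,\omega,\qquad \kappa_d/\omega<\sqrt{\pi e/2}<2.07 .
\end{equation}

\begin{proposition}[Cell estimate]\label{prop:cell}
Let $d\ge5$. There is $\eta=\eta(d)>0$ such that every cell of type $j\ge2$ satisfies $\vol(\widehat D_p)\le(\omega-\eta)\Gamma_p$. For type $1$ one has $\kappa_1\kappa_k\cM\le\omega\cA$. If moreover $\max\{|a_0-\rho|,|a_1-\rho|\}\ge\eps$, then $\omega$ can be replaced here by $\omega-\eta(d,\eps)$ with $\eta(d,\eps)>0$.
\end{proposition}

\begin{proof}
\emph{Type $1$.} Write $|x_1-x_0|=2\sin\alpha$ and $|a_1-a_0|=2\sin\alpha\sin\vartheta$ with $\alpha,\vartheta\in[0,\pi/2]$. The vector from the midpoint of $x_0x_1$ to $p$ is orthogonal to $x_1-x_0$ and has length at most $\cos\alpha$. Hence $a=(a_0+a_1)/2\le\cos\alpha\cos\vartheta$. By \eqref{eq:uniform}, $\cA\ge1/\sin\alpha$, and so
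\begin{equation}\label{eq:type1}
\frac{\kappa_1\cM}{\cA}\le\sin\alpha\int_{-1}^1(a+s\sin\alpha\sin\vartheta)_+^k\dd s .
\end{equation}
For $\vartheta=0$ the right-hand side is at most $2h\rho^k$, with equality only if $a=\rho$. Let $\vartheta>0$. The weighted inequality of the means gives $\sin x\,(\cos x)_+^k\le h\rho^k(h\sin x+\rho\cos x)_+^d$. The right-hand side of \eqref{eq:type1} is therefore at most
$$
\frac1{\sin\vartheta}\int_{\alpha-\vartheta}^{\alpha+\vartheta}\sin x\,(\cos x)_+^k\dd x
\le\frac{h\rho^k}{\sin\vartheta}\int_{-\vartheta}^{\vartheta}\cos^dx\dd x<2h\rho^k .
$$
Both assertions on type $1$ follow, the second by compactness of the set of triples $(\alpha,\vartheta,a)$.

\smallskip
\emph{Types $2\le j\le d-1$.} Put $a_*=\sqrt{m/d}$ and
$$
\Theta=a_*^m(1-a_*^2)^{j/2}=\max_{0\le a\le1}a^m(1-a^2)^{j/2}.
$$
Define $\psi(a)=\Theta(1-a_+^2)^{-j/2}$ for $a\le a_*$ and $\psi(a)=a^m$ for $a\ge a_*$. This function is positive and continuously differentiable, and $\psi(a)\ge a_+^m$. Let $q\in\Delta$ maximize $\psi(a_q)\prod q_l$, and put
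$$
a=a_q,\qquad b=\frac{\psi'(a)}{\psi(a)},\qquad \sigma^2=1-\min\{a_+,a_*\}^2 .
$$
Thus $b=ja_+/\sigma^2$ for $a\le a_*$ and $b=m/a$ for $a\ge a_*$. In both cases
\begin{equation}\label{eq:b}
0\le b\le\frac{\sqrt{jm}}\sigma,\qquad b(1-a)\le\frac j2,\qquad
\psi(a)\le\frac{\Theta}{\sigma^j}\exp\Bigl(\frac j2\Bigl(1-\frac{V_q}{\sigma^2}\Bigr)\Bigr).
\end{equation}
The last inequality uses \eqref{eq:variance}; for $a\ge a_*$ it reduces to $x\le e^{(x^2-1)/2}$ with $x=a/a_*$. The Lagrange condition for $q$ reads $1/q_i=j+1+b(a-a_i)$. Consequently
\begin{equation}\label{eq:lagrange}
q_i\le\frac2{j+2},\qquad b(a-a_i)=(j+1)(w_i-1).
\end{equation}

Apply Lemma~\ref{lem:angle} with $\theta^2=j(j+1)(j+2)/((j+6)\sigma^2)$. We claim that its last two terms have a nonnegative sum. If $b=0$, then $q$ is uniform and both vanish. Let $b>0$. Since $\avg(1/w_i)=1$, equation \eqref{eq:lagrange} shows that the last term equals $\tau W$, where
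$$
W=\avg\frac{(\sqrt{w_i}-1)(w_i-1)}{w_i}\ge0,\qquad \tau=\frac{(j+1)\theta\,\E\chi_j\,\E\chi_m}{jb}.
$$
The quotient $\E\chi_m/\sqrt m$ increases with $m$, so $\E\chi_j\,\E\chi_m\ge\sqrt{jm/2}$ for $j\ge2$ and $m\ge1$. By \eqref{eq:b},
$$
\tau\ge(j+1)\sqrt{\frac{(j+1)(j+2)}{2j(j+6)}}\ge\sqrt{\frac{10}{27}}\,(j+1)>0.608\,j .
$$
On the other hand, $\log w\le(w-1)/\sqrt w$ for $w\ge1$ and $\log w\le2(w-1)/(w+1)$ for $w\le1$. As $(\sqrt w+1)/(w+1)<1.21$, it follows that
$$
w\log w-w+1\le1.21\,(\sqrt w-1)(w-1)\qquad(w>0).
$$
Hence $\avg\log w_i=\avg(\log w_i-1+1/w_i)\le1.21\,W$, and the claim follows.

Lemma~\ref{lem:angle}, together with \eqref{eq:b} and \eqref{eq:lagrange}, now gives the first inequality below. Lemma~\ref{lem:mass} and the choice of $q$ give the second:
$$
\Theta\cA\ge(j+1)^2(\theta\sigma)^j\,\psi(a)\prod_lq_l,\qquad
\cM\le(j+1)^{j+1}\psi(a)\prod_lq_l .
$$
Therefore
$$
\frac{\kappa_j\kappa_m\cM}{\cA}\le\kappa_j\kappa_m\Theta\,\frac{L_j}{j+1},\qquad
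L_j=\Bigl(1+\frac1j\Bigr)^{j/2}\Bigl(1+\frac4{j+2}\Bigr)^{j/2}.
$$
The sequence $L_j$ increases to $e^{5/2}<13$, and $L_2=3$, $L_3<4$, $L_4<5$, $L_6<6$, $L_{11}<8$. Thus $L_j\le j+1$, strictly for $j\ge3$. Next, $\kappa_j\kappa_m\Theta=G(j)G(m)d^{-d/2}$, where $G(x)=(\pi x)^{x/2}/\Gamma(x/2+1)$. This function is strictly log-convex, since
$$
(\log G)''(x)=\frac1{2x}-\sum_{l\ge1}\frac1{(x+2l)^2}>0 .
$$
Hence $\kappa_j\kappa_m\Theta\le G(1)G(k)d^{-d/2}=\omega$, strictly for $j=2$. In view of \eqref{eq:jacobian}, this settles these types.

\smallskip
\emph{Type $d$.} Here we follow \cite{CFR}. The cell is a simplex, and polar coordinates give
$$
\frac{\kappa_d\Gamma_p}{\vol(D_p)}=\sum_{i=0}^d\E\Bigl|\sum_{l\ne i}\zeta_l(x_l-x_i)\Bigr|^{-d},
$$
where $\zeta$ is a uniformly distributed probability vector with $d$ entries. Let $Q=\sum\zeta_l^2$. The mean squared edge length of the simplex is at most $2(d+1)/d$. For fixed $\zeta$, the average of $|\sum\zeta_l(x_l-x_i)|^2$ over all relabelings of the vertices is therefore at most $(1+Q)(d+1)/d$. By convexity,
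$$
\frac{\kappa_d\Gamma_p}{\vol(D_p)}\ge\tau_d:=(d+1)\Bigl(\frac d{d+1}\Bigr)^{d/2}\E(1+Q)^{-d/2}.
$$
We need $\tau_d>\kappa_d/\omega$. Since $\E Q=2/(d+1)$, we have $\tau_d\ge(d+1)(d/(d+3))^{d/2}$. This bound increases for $d\ge6$ and equals $56/27>2.07$ at $d=6$, so \eqref{eq:omega} applies.

For $d=5$ we have $\kappa_5/\omega=5\sqrt5/6<1.864$, while $Q\le1$ has mean $1/3$ and variance $1/126$. The third derivative of $(1+x)^{-5/2}$ is negative. On $[0,1]$ this function therefore dominates the quadratic that touches it at $1/3$ and meets it at $1$. The leading coefficient of that quadratic exceeds $0.67$. Hence
$$
\tau_5\ge6\Bigl(\frac56\Bigr)^{5/2}\Bigl(\Bigl(\frac34\Bigr)^{5/2}+\frac{0.67}{126}\Bigr)>1.87 .\qedhere
$$
\end{proof}

\section{Proof of the linear bound and consequences}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
For a generic covering, Lemma~\ref{lem:count}, Proposition~\ref{prop:cell}, and formulas \eqref{eq:type0} and \eqref{eq:jacobian} give
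\begin{equation}\label{eq:sum}
\vol(P)\le\sum_p\vol(\widehat D_p)\le\kappa_d+(n-1)\omega .
\end{equation}
Lemma~\ref{lem:generic} extends the bound to all coverings.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:oneball}]
By \eqref{eq:omega}, $\kappa_d-2c<2h\kappa_k<2\omega$. Thus $M_d(n)<(n+1)\omega+2c$, and \eqref{eq:lower} finishes the proof.
\end{proof}

From now on $d\ge5$ is fixed, and $K=K_n$ is a body of volume $M_d(n)$ covered by unit balls $B_1,\dots,B_n$. To prove Theorem~\ref{thm:main} it suffices to show that every sequence of such coverings with $n\to\infty$ has a subsequence consisting of the sausages $S_n$. We therefore pass to subsequences freely. The symbol $o(1)$ refers to $n\to\infty$ and is uniform in all indices and directions. The letters $C$ and $\eta$ denote positive constants that depend only on $d$, unless indicated otherwise.

\begin{proposition}[Approximation by a cylinder]\label{prop:cylinder}
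Let $Z=[-hn,hn]\times\rho\B^k$. In suitable orthonormal coordinates,
$$
(1-o(1))Z\subset K\subset(1+o(1))Z .
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:generic} and \eqref{eq:lower}, we may replace $K$ by a generically covered polytope $P$ at Hausdorff distance $o(1)$ with $\vol(P)\ge n\omega$. Fix a small $\eps>0$ and $\tau\ge0$. Call a ray $\{y+tu:t\ge0\}$ of a cell \emph{good} if the cell has type $1$ and $a_0,a_1$ are within $\eps$ of $\rho$.

The total loss in \eqref{eq:sum} is at most $\kappa_d$. By Proposition~\ref{prop:cell}, the cells of type $j\ne1$ and the remaining directions $u$ in cells of type $1$ contribute $O_\eps(1)$ to the total angle. A point $y+tu$ of $P+\tau\B^d$ satisfies $t\le\langle p-y,u\rangle+\tau\le1+\tau$, and $\cA\ge\eta$ by \eqref{eq:uniform}. Hence, as in \eqref{eq:jacobian}, the part of $P+\tau\B^d$ outside the good rays has volume $O_{\eps,\tau}(1)$.

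On the union of the good rays, Lebesgue measure is the product of $\mathrm d(t^k)$ and a measure $\nu$ on the set of rays, of total mass $O(n)$. There $P+\tau\B^d$ lies in $\{t\le\rho+\tau+\eps\}$. Conversely, the set $\{t\le\rho-\eps\}\setminus P$ has volume at most $\kappa_d$ by \eqref{eq:sum}. In particular, apart from a set of $\nu$-measure $O_\eps(1)$, every good ray meets $P$ at some $t\in[\rho-2\eps,\rho-\eps]$. Hence $P+\tau\B^d$ contains $\{t\le\rho+\tau-2\eps\}$ up to volume $O_{\eps,\tau}(1)$. We compare this description with its case $\tau=0$ and let $\eps\to0$. For every bounded Lipschitz function $f$ and any choice of coordinates, we get
\begin{equation}\label{eq:steiner}
\int_{P+\tau\B^d}f(z/n)\dd z=\Bigl(1+\frac\tau\rho\Bigr)^k\int_Pf(z/n)\dd z+o(n).
\end{equation}

Take $f=1$. By Steiner's formula, the first two intrinsic volumes of $P$ are $2hn+o(n)$ and $O(n)$. So the diameter of $P$ has order $n$, and $P$ lies within a bounded distance of a diameter. Use this diameter as the first axis and compress that axis by the factor $n$. Along a subsequence, the compressed polytopes converge to a convex body of volume $\omega$. By \eqref{eq:steiner}, almost every cross-section $Q$ of the limit satisfies
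$$
\vol_k(Q+\tau\B^k)=(1+\tau/\rho)^k\vol_k(Q)\qquad(\tau\ge0).
$$
Letting $\tau\to\infty$ gives $\vol_k(Q)=\kappa_k\rho^k$. Thus equality holds in the Brunn--Minkowski inequality, and $Q$ is a ball of radius $\rho$. By convexity the centers of these balls are collinear. A translation and a rotation through an angle $O(1/n)$ now give the assertion.
\end{proof}

\section{The centers of an optimal covering}

\noindent Write points as $(\xi,y)\in\R\times\R^k$, and let $x_i=(\xi_i,y_i)$ be the center of $B_i$, with $\xi_1\le\dots\le\xi_n$. Every interval of length $2$ contains at most $C$ of the $\xi_i$. Otherwise the corresponding balls could be replaced by fewer balls covering the same bounded part of $K$, contrary to Corollary~\ref{cor:oneball}.

From now on $\E$ denotes the mean over unit vectors $v\in\R^k$. Let $Q_\xi\subset\R^k$ be the cross-section of $K$ at $\xi$, and put
$$
r_v(\xi)=\max_{y\in Q_\xi}\langle y,v\rangle,\qquad R(\xi)=\E\,r_v(\xi).
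$$
These functions are concave, and Urysohn's inequality states that
\begin{equation}\label{eq:urysohn}
\vol_k(Q_\xi)\le\kappa_kR(\xi)^k .
\end{equation}

The following lemma quantifies the loss caused by moving a ball off the axis. Let
$$
\Phi(g)=\max_{0<s\le1}s(g-\log s),
$$
so that $\Phi(g)=g$ for $g\ge1$ and $\Phi(g)=e^{g-1}$ for $g\le1$.

\begin{lemma}[Displaced balls]\label{lem:displaced}
For the unit ball $B$ with center $(\xi_0,y)$, put $Y=d|y|^2$, $T=2d\rho\langle y,v\rangle$, and
$$
g(v)=\begin{cases}\sqrt{1+T-Y},&T\ge Y,\\ 1+(T-Y)/2,&0\le T<Y,\\ 1+T/2-Y/4,&T<0.\end{cases}
$$
If $0<r\le\rho$ and $(\xi,rv)\in B$, then
\begin{equation}\label{eq:chord}
|\xi-\xi_0|\le h\bigl(g(v)-k\log(r/\rho)\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
\E\,\Phi(g)\le e^{-0.104Y},\qquad \E\,\Phi\bigl(g+|y|^2/2\bigr)\le e^{-0.004Y}.
\end{equation}
\end{lemma}

\begin{proof}
With $z=r/\rho$ and $L=|\xi-\xi_0|/h$, we have $L^2\le1+k(1-z^2)+Tz-Y$. Note that $(1-z^2)/2+\log z\le-(1-z)^2$. If $T\ge Y$, then $g\ge1$ and $L\le g+k(1-z^2)/2$, which gives \eqref{eq:chord}. Otherwise we use $L\le(1+L^2)/2$ to get
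$$
L+k\log z\le1+\frac{T-Y}2-\frac T2(1-z)-k(1-z)^2 .
$$
The sum of the last two terms is at most $0$ if $T\ge0$, and at most $T^2/(16k)\le Y/4$ if $T<0$. This proves \eqref{eq:chord}.

Let $T>0$. The function equal to $e^{x/4}$ for $x\le0$ and to $\sqrt{1+x}\,e^{-x/4}$ for $x\ge0$ increases up to $x=1$, where it has a maximum smaller than $1.102$. Applying this with $x=T-Y$, we obtain
$$
e^{Y/4}\bigl(\Phi(g(v))+\Phi(g(-v))\bigr)\le
\begin{cases}\sqrt{1+T}+e^{-T/2},&T\le1,\\ 1.102\,e^{T/4}+e^{-T/2},&T\ge1.\end{cases}
$$
Both expressions are at most $2\cosh(0.27\,T)$. Indeed, the first is at most $2+T^3/16$. For the second it suffices that
$$
0.02\,T+\bigl(e^{-0.52T}-e^{-0.75T}\bigr)\ge0.102\qquad(T\ge1).
$$
The bracket is positive and unimodal. By its values at $1$, $3$ and $5.1$, it exceeds $0.1$ on $[1,3]$ and $0.048$ on $[3,5.1]$, which proves the inequality.

A coordinate of $v$ satisfies $\E e^{sv_1}\le e^{s^2/(2k)}$, so $\E\cosh(0.27\,T)\le e^{0.1458Y}$. This gives the first part of \eqref{eq:mean}. The second follows from $\Phi(g+s)\le e^s\Phi(g)$ for $s\ge0$ and from $|y|^2/2\le Y/10$.
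\end{proof}

\begin{proposition}[Approximation by a sausage]\label{prop:centers}
One has $|y_i|=o(1)$ and $\xi_{i+1}-\xi_i=2h+o(1)$ for all $i$, and
$$
K\supset[\xi_1-h,\xi_n+h]\times(\rho-o(1))\B^k .
$$
\end{proposition}

\begin{proof}
Fix a small $\eps>0$, let $n$ be large, and put $Y_i=d|y_i|^2$. Let $[\zeta_--2,\zeta_++2]$ be the interval on which $Q_\xi\supset(\rho-\eps)\B^k$. By Proposition~\ref{prop:cylinder}, $\zeta_\pm=\pm(1+o(1))hn$. Since $\xi_n\ge\zeta_++1$ and $\xi_1\le\zeta_--1$, the balls $B_1$ and $B_n$ miss the open slab over $I=[\zeta_-,\zeta_+]$. Call a ball \emph{outer} if $\xi_i$ is at distance more than $3$ from $I$, and let $N$ be the number of outer balls.

\smallskip
\emph{Step 1: the middle part.} For $\xi\in I$, let $p_v(\xi)\in\{\xi\}\times Q_\xi$ be a point at which $r_v(\xi)$ is attained. Let $\mu_0$ be the image of $\kappa_kR(\xi)^k\dd\xi\dd v$ under $(\xi,v)\mapsto p_v(\xi)$, where $\mathrm dv$ is the uniform probability measure. By \eqref{eq:urysohn}, the total mass of $\mu_0$ is at least the volume of $K$ over $I$.

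The point $p_v(\xi)$ is within $C\sqrt\eps$ of $(\xi,\rho v)$. Hence $\mu_0(B_i)$ changes by at most $C\eps^{1/4}$ if these points are replaced by $(\xi,\rho v)$ and $R$ is replaced by $\rho$. By Lemma~\ref{lem:displaced},
\begin{equation}\label{eq:budget}
\mu_0(B_i)\le\omega e^{-Y_i/10}+C\eps^{1/4}.
\end{equation}

We also need a summable error. Suppose that $\xi_i\in I$ and $|y_i|\le(1-\rho)/4$, and let $\delta_i(v)$ be the oscillation of $r_v$ on $I\cap[\xi_i-1,\xi_i+1]$. If $p_v(\xi)\in B_i$, then
$$
|\xi-\xi_i|\le\sqrt{1-(r_v(\xi_i)-\langle y_i,v\rangle)^2}+C\delta_i(v).
$$
Jensen's inequality gives
\begin{equation}\label{eq:summable}
\mu_0(B_i)\le\kappa_k\phi(R(\xi_i))+C\,\E\delta_i\le\omega+C\,\E\delta_i .
\end{equation}
By concavity the total variation of $r_v$ on $I$ is at most $C\eps$, so $\sum_i\delta_i\le C\eps$. If $|y_i|>(1-\rho)/4$, then $\mu_0(B_i)\le\omega$ by \eqref{eq:budget}.

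\smallskip
\emph{Step 2: a measure on the right end.} Put $\Omega=Q_{\zeta_+}\cap\rho\B^k$ and $K'=K\cap([\zeta_+,\infty)\times\Omega)$. Since $0\in K$, for $\xi\ge\zeta_+$ we have $Q_\xi\subset(\xi/\zeta_+)Q_{\zeta_+}$, and hence $Q_\xi\subset(1+o(1))\Omega$. The part of $K$ beyond $\zeta_+$ has length at most $2N+4$. Its volume is therefore at most $\vol(K')+o(1)(N+1)$.

Let $K'_v=\{(\xi,s):s\ge0,\ (\xi,sv)\in K'\}$, and write $|\cdot|$ for the measure $\mathrm d\xi\dd(s^k)$ in this half-plane. Then $\vol(K')=\kappa_k\E|K'_v|$. The upper boundary of $K'_v$ is the graph of a continuous, concave, nonincreasing function $f_v\le\rho$. The function $H_v(\xi)=\xi+hk\log f_v(\xi)$ is concave as well. Let $\mu_+$ be the image of $\kappa_kf_v^k\,(H_v')_+\dd\xi\dd v$ under $(\xi,v)\mapsto(\xi,f_v(\xi)v)$.

Fix $v$ and consider the initial arc of this curve on which $H_v$ increases. Let $(\xi,rv)$ and $(\xi',r'v)$ be its first and last points in $B_i$. By \eqref{eq:chord}, the integral of $f_v^k(H_v')_+$ between them is at most
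\begin{equation}\label{eq:arc}
r^k\bigl(\xi'-\xi+hk\log(r'/r)\bigr)\le2hr^k\bigl(g-k\log(r/\rho)\bigr)\le2h\rho^k\Phi(g).
\end{equation}
Thus $\mu_+(B_i)\le\omega e^{-Y_i/10}$. This bound remains valid if $f_v$ is continued as a constant to the left of $\zeta_+$. For $|\xi_i-\zeta_+|\le1$, the mass which the continuation adds to $B_i$ is within $C\eps^{1/4}$ of $\mu_0(B_i)$, as in Step~1.

Define $\mu_-$ in the same way at the left end, and let $\mu=\mu_-+\mu_0+\mu_+$. At most $C$ balls meet the hyperplanes $\xi=\zeta_\pm$, so we have proved that
\begin{equation}\label{eq:allbudgets}
\mu(B_i)\le\omega e^{-Y_i/10}+C\eps^{1/4},\qquad \sum_i\bigl(\mu(B_i)-\omega\bigr)_+\le C\eps^{1/4}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:outer}
\mu(B_i)\le\omega-\eta(\eps)\quad\text{for every outer ball.}
\end{equation}
Indeed, for an outer ball on the right, $Q_{\xi_i-1}$ lies in a half-space $\{\langle y,v_0\rangle\le\rho-\eps\}$ with $|v_0|=1$. Hence $r\le\rho-\eps/2$ in \eqref{eq:arc} for all $v$ in a cap whose measure depends only on $\eps$. If $|y_i|$ is small in terms of $\eps$, then $g$ is uniformly close to $1$, and the middle term of \eqref{eq:arc} gives \eqref{eq:outer}. Otherwise we use $\mu_+(B_i)\le\omega e^{-Y_i/10}$.

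\smallskip
\emph{Step 3: the last ball.} Let $U=B_1\cup\dots\cup B_{n-1}$ and
$$
c_+=\vol\bigl(K\cap B_n\cap\{\xi\ge\xi_n+h\}\bigr)\le c .
$$
We claim that
\begin{equation}\label{eq:last}
\vol(K')\le\mu_+(U)+\frac\omega2+\frac\omega2e^{-0.004Y_n}+c_+ .
\end{equation}
Fix $v$. Let $t$ be the infimum of those $\xi$ for which $(\xi,f_v(\xi)v)\notin U$, or the right endpoint of the domain of $f_v$ if there are none. Put $r=f_v(t)$. Since $f_v^k=f_v^kH_v'-h(f_v^k)'$,
\begin{equation}\label{eq:piece1}
|K'_v\cap\{\xi\le t\}|\le\int_{\zeta_+}^tf_v^k\,(H_v')_+\dd\xi+h\rho^k-hr^k .
\end{equation}
Suppose that $K'_v$ extends beyond $t$. Then $r>0$, and $(t,rv)$ lies in $B_n$ but in the interior of no other ball. By the monotonicity of $f_v$,
\begin{equation}\label{eq:piece2}
|K'_v\cap\{t\le\xi\le\xi_n+h\}|\le r^k(h+|t-\xi_n|).
\end{equation}

Now let $(\xi,s)\in K'_v$ with $\xi\ge\max\{t,\xi_n+h\}$. Then $s\le r$, and $z=(\xi,sv)$ lies in some $B_i$. The affine function $F=|\cdot-x_i|^2-|\cdot-x_n|^2$ is nondecreasing in the first coordinate. Thus $F(\xi,rv)\ge F(t,rv)\ge0$. Also $F(\xi,0)\ge-|y_n|^2$, because $\xi\ge\xi_n\ge\xi_i$. Interpolating, we get
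$$
|z-x_n|^2\le1+(1-s/r)|y_n|^2 .
$$
Since $\xi-\xi_n\ge h$, for fixed $s$ the points $z\notin B_n$ of this kind fill a length at most $(1-s/r)|y_n|^2/(2h)$. As $\int_0^r(1-s/r)\dd(s^k)=h^2r^k$, their total measure is at most $hr^k|y_n|^2/2$. Finally, \eqref{eq:chord} gives
$$
r^k\bigl(|t-\xi_n|+h|y_n|^2/2\bigr)\le h\rho^k\,\Phi\bigl(g+|y_n|^2/2\bigr).
$$
Add the three pieces, noting that the terms $hr^k$ in \eqref{eq:piece1} and \eqref{eq:piece2} cancel. Averaging over $v$ and using \eqref{eq:mean} proves \eqref{eq:last}.

\smallskip
\emph{Step 4: summation.} Add the estimates for the middle part and the two ends, and compare with $\vol(K)\ge n\omega+2c$. By \eqref{eq:allbudgets},
\begin{multline*}
\sum_{i=2}^{n-1}\bigl(\omega-\mu(B_i)\bigr)_++\frac\omega2\sum_{i\in\{1,n\}}\bigl(1-e^{-0.004Y_i}\bigr)+(c-c_+)+(c-c_-)\\
\le C\eps^{1/4}+o(1)(N+1).
\end{multline*}
By \eqref{eq:outer}, the first sum is at least $\eta(\eps)(N-2)$. Hence $N$ is bounded for fixed $\eps$, and the right-hand side is $C\eps^{1/4}+o(1)$. Since $\eps$ is arbitrary, this and \eqref{eq:allbudgets} give $\max_i|y_i|\to0$ and $c_\pm\to c$.

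It follows that the parts of $K$ beyond $\xi_n+h$ and before $\xi_1-h$ converge, after translation, to spherical caps with base $\rho\B^k$. By convexity, $K$ contains the asserted cylinder. As this cylinder is covered, $\xi_{i+1}-\xi_i\le2h+o(1)$.

For the reverse inequality, repeat Step~1 with $I=[\xi_1-h,\xi_n+h]$ and $\eps=o(1)$. The total mass of $\mu_0$ is now at least $\vol(K)-2c-o(1)\ge n\omega-o(1)$, whereas \eqref{eq:summable} gives $\sum_i\mu_0(B_i)\le n\omega+o(1)$. Thus $\mu_0(B_i\cap B_{i+1})=o(1)$, which forces $\xi_{i+1}-\xi_i\ge2h-o(1)$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take as the axis the line through the midpoints of $x_1x_2$ and $x_{n-1}x_n$. Propositions \ref{prop:cylinder} and \ref{prop:centers} remain valid, so $r_v=\rho+o(1)$ on $[\xi_1-h,\xi_n+h]$. For $1\le i\le n-1$ put
$$
m_i=\frac{\xi_i+\xi_{i+1}}2,\qquad h_i=\frac{\xi_{i+1}-\xi_i}2,\qquad R_i=R(m_i),\qquad u_i=R_i-\bar\rho,
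$$
$$
b_i(v)=\frac{\langle y_{i+1}-y_i,v\rangle}2,\qquad
g_i(v)=\sqrt{1-h_i^2}+\frac{\langle y_i+y_{i+1},v\rangle}2-r_v(m_i).
$$
The quantities $u_i,b_i,g_i$ are $o(1)$, and
\begin{equation}\label{eq:hi}
\sqrt{1-h_i^2}=R_i+\E g_i .
\end{equation}
Subtract from $r_v$ the affine function that agrees with it at $m_1$ and $m_{n-1}$. Let $\sigma(v)$ be the slope of that affine function and $\widetilde r_v$ the difference. By concavity, the one-sided derivatives $w_-(v)=\widetilde r_v'(\xi_1+)$ and $w_+(v)=-\widetilde r_v'(\xi_n-)$ are nonnegative and $o(1)$. We measure the distance from a sausage by
$$
\cE=\sum_iu_i^2+\sum_i\E|g_i|+\E(w_-+w_+),
$$
and show that
\begin{equation}\label{eq:goal}
\vol(K)\le\vol(S_n)-\eta\cE+o(1)\cE .
\end{equation}

\emph{Step 1: slopes.} Let $s_i(v)$ and $\widetilde s_i(v)$ be the Lipschitz constants of $r_v$ and $\widetilde r_v$ on $[\xi_i,\xi_{i+1}]$. Then $\widetilde s_i\le w_-+w_+$. By concavity, $\sum_i\widetilde s_i$ is at most $C$ times the total variation of $\widetilde r_v$ on $[\xi_1-h,\xi_n+h]$, which is $o(1)$. By the choice of the axis, $r_v(m_i)=\bar\rho+u_i+\E g_i-g_i(v)$ for $i=1$ and $i=n-1$. Hence $\E\sigma^2\le C\cE/n^2$, and
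\begin{equation}\label{eq:slopes}
\sum_i\E s_i^2\le2n\,\E\sigma^2+2\,\E\Bigl[(w_-+w_+)\sum_i\widetilde s_i\Bigr]\le o(1)\cE .
\end{equation}

\emph{Step 2: the covering condition.} Project onto the plane spanned by the axis and $v$. The boundary circles of the projections of $B_i$ and $B_{i+1}$ have the upper intersection point
$$
\Bigl(m_i-\lambda b_i,\ \frac{\langle y_i+y_{i+1},v\rangle}2+\lambda h_i\Bigr),\qquad
\lambda=\sqrt{\frac1{h_i^2+b_i^2}-1}.
$$
The other discs stay away from $(m_i,\rho)$, so the graph of $r_v$ does not pass above this point. Since $\lambda h_i\le\sqrt{1-h_i^2}-\eta b_i^2$, we obtain
\begin{equation}\label{eq:slack}
g_i\ge\eta b_i^2-C|b_i|s_i\ge\frac\eta2b_i^2-Cs_i^2 .
\end{equation}
In particular, $\E g_i\ge\E|g_i|-C\,\E s_i^2$.

\smallskip
\emph{Step 3: volumes.} On $[\xi_i,\xi_{i+1}]$ we use \eqref{eq:urysohn} and bound $R$ by a tangent line at $m_i$, whose slope is at most $\E s_i$ in absolute value. By \eqref{eq:hi} and the concavity of $\sqrt{1-r^2}$,
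\begin{equation}\label{eq:inner}
\int_{\xi_i}^{\xi_{i+1}}R^k\dd\xi\le2h_iR_i^k+C\,\E s_i^2\le\phi(R_i)-\eta\,\E|g_i|+C\,\E s_i^2 .
\end{equation}

Every point of $K$ with $\xi\ge\xi_n$ has $x_n$ as its nearest center, and so lies in $B_n$. Put $a=\sqrt{1-R_{n-1}^2}$ and $\bar\sigma=\E\sigma$. Beyond $\xi_n+a$ we bound $K$ by the cap of $B_n$. On $[\xi_n,\xi_n+a]$ we use \eqref{eq:urysohn} and
$$
R(\xi)\le R_{n-1}+\bar\sigma(\xi-m_{n-1})-(\xi-\xi_n)\E w_+ .
$$
This gives
$$
\kappa_k^{-1}\vol(K\cap\{\xi\ge\xi_n\})\le\beta(R_{n-1})+A_+\bar\sigma-\eta\,\E w_++C\bar\sigma^2,
$$
where $A_+=kR_{n-1}^{k-1}(ah_{n-1}+a^2/2)$. The left end satisfies the analogous bound with $-A_-\bar\sigma$ in place of $A_+\bar\sigma$. By \eqref{eq:hi}, $|A_+-A_-|\le C\sqrt{\cE}$, and $|\bar\sigma|\le C\sqrt{\cE}/n$ by Step~1. Together with \eqref{eq:slopes} and \eqref{eq:inner}, we get
\begin{equation}\label{eq:total}
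\frac{\vol(K)}{\kappa_k}\le\sum_i\phi(R_i)+\beta(R_1)+\beta(R_{n-1})-\eta\Bigl(\sum_i\E|g_i|+\E(w_-+w_+)\Bigr)+o(1)\cE .
\end{equation}

\emph{Step 4: radii.} Both $\phi''$ and $\beta''$ are negative at $\rho$, and $(n-1)\phi'(\bar\rho)=-2\beta'(\bar\rho)$ by the definition of $\bar\rho$. Let $\bar u$ be the mean of the $u_i$. Taylor's formula at $\bar\rho$ gives
\begin{equation}\label{eq:taylor}
\sum_i\phi(R_i)+\beta(R_1)+\beta(R_{n-1})\le\frac{\vol(S_n)}{\kappa_k}-\eta\sum_iu_i^2+\beta'(\bar\rho)(u_1+u_{n-1}-2\bar u),
\end{equation}
where $0<\beta'(\bar\rho)\le C$. Put $t_i=(m_i-m_1)/(m_{n-1}-m_1)$, and let $\bar t$ be the mean of the $t_i$. The concavity of $R$ gives $u_i\ge u_1+t_i(u_{n-1}-u_1)$. By \eqref{eq:hi},
$$
\Bigl|t_i-\frac{i-1}{n-2}\Bigr|\le\frac Cn\sum_l\Bigl|h_l-\sqrt{1-\bar\rho^2}\Bigr|\le\frac Cn\sum_l\bigl(|u_l|+\E|g_l|\bigr)\le C\Bigl(\sqrt{\frac{\cE}n}+\frac{\cE}n\Bigr).
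$$
Since $|u_{n-1}-u_1|\le\min\{2\sqrt{\cE},1\}$, it follows that
$$
u_1+u_{n-1}-2\bar u\le(u_{n-1}-u_1)(1-2\bar t)\le o(1)\cE .
$$
Now \eqref{eq:total} and \eqref{eq:taylor} yield \eqref{eq:goal}.

As $\vol(K)\ge\vol(S_n)$, we conclude that $\cE=0$ for large $n$. By \eqref{eq:slopes} and \eqref{eq:slack}, all $s_i$ and $b_i$ then vanish. So the centers lie on the axis, and by \eqref{eq:hi} their spacing is $2\sqrt{1-\bar\rho^2}$. Each $r_v$ equals $\bar\rho$ on $[\xi_1,\xi_n]$, and hence is at most $\bar\rho$ everywhere. Thus $K$ is contained in the sausage $S_n$ determined by these centers, and equals it by comparison of volumes.
\end{proof}

\section{Low dimensions and few balls}

\noindent The restriction $d\ge5$ is necessary in both theorems. For $d=2,3,4$ the quotient $\kappa_d/\omega$ is approximately $1.571$, $1.732$ and $1.814$. The lattices $A_d^*$ cover space with the smaller densities $1.209$, $1.464$ and $1.766$ \cite[Chapter~2]{CS}, so large pieces of these coverings do better than sausages.

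For $d\ge5$, Theorem~\ref{thm:linear} together with \eqref{eq:lower} and \eqref{eq:omega} gives
$$
0\le M_d(n)-\vol(S_n)<(\sqrt e-1)\,\omega\qquad\text{for all }n .
$$
For long sausages the loss comes from the cells of type $0$, since \eqref{eq:type0} does not see the rim along which a cap meets the cylinder. We recover this loss only when the body is already known to be long and thin. The following part of Wills's conjecture therefore remains open.

\begin{question}
Does Theorem~\ref{thm:main} hold with $n_0(d)=1$ for every $d\ge5$?
\end{question}

\end{document}
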